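# The minimax exponent for specification tests of conditional tail index models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We test a parametric model for the conditional tail index over the conditional Hall class. Let $a$ be the Pareto exponent, and let $\beta$ and $\eta$ be the second- and third-order parameters. The best known tests valid on this class need departures larger than $n^{-\beta/(a+2\beta)}$. Peng, Li and Song obtain a faster rate only under an alignment condition on the second-order term. We construct a multiplier bootstrap test that needs no alignment, has asymptotically exact size uniformly over the class, and is polynomially faster. Up to a logarithmic factor it detects departures of order $n^{-r}$, where
$$r=\frac1\pi\arccos\frac{\cos\{\pi(\beta+\eta)/(a+2\beta+2\eta)\}}{\cos\{\pi\eta/(a+2\beta+2\eta)\}}.$$
We prove that no test improves this exponent. Both bounds allow $a$, and hence $r$, to vary with the covariate. We also find the exact minimax rate on a subclass that contains all aligned models.

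## 1. Introduction

Let $(X_i,Y_i)$, $i\le n$, be i.i.d., and let $X$ have law $P$ with support $\mathcal X\subset\mathbb R^p$. Write $a(x)=1/\gamma(x)$ for the reciprocal of the conditional tail index. Fix $\beta,\eta>0$ and $M\ge4$, and put $\kappa=\beta+\eta$.

The *conditional Hall class* $\mathcal H$ consists of the conditional laws with
$$\bar F(y\mid x)=c(x)\,y^{-a(x)}\{1+b(x)y^{-\lambda(x)}+R(y,x)\},\qquad y\ge M,\tag{1}$$
where
$$a(x),c(x)\in[1/M,M],\qquad |b(x)|\le M,\qquad \lambda(x)\ge\beta,\qquad |R(y,x)|\le My^{-\lambda(x)-\eta}.$$
The functions $b,c,\lambda,R$ are unknown and only measurable. This is Assumption 1 of Peng, Li and Song [PLS], with uniform constants and with $c$ bounded away from zero.

Let $\mathcal H(a)$ be the subclass with exponent function $a$. The null hypothesis is $a\in\{a_\theta:\theta\in\Theta\}$, where $\Theta\subset\mathbb R^d$. For a null parameter $\theta_0$, write $a_0=a_{\theta_0}$ and $\dot a=\partial_\theta a_\theta|_{\theta_0}$.

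### Best previous results

The tests of [PLS] use the $N$ observations above a common threshold $u$. Their main theorem (Theorem 4.2, with Corollary 3.3) gives asymptotically correct size in two principal regimes. Their Theorem 4.5 gives power at distance $N^{-1/2}$. For constant $a_0=a$ we have $N\asymp nu^{-a}$, and the results read as follows.

* **General class.** The size is correct if $\sqrt N u^{-\beta}\to0$. Detectable departures must then be of larger order than $n^{-r_0(a)}$, where $r_0(a)=\beta/(a+2\beta)$.
* **Aligned models.** Suppose that, for the levels $t>0$ used by the test and all large $u$,
$$x\mapsto b(x)u^{-\lambda(x)}(e^{-\lambda(x)t}-1)\ \text{ lies in the span of the components of }\dot a.\tag{2}$$
Then $\beta$ can be replaced by $\beta'=\min(2\beta,\kappa)$.

Within $\mathcal H$, the assumptions of their local power theorem force $a_0$ to be constant, because exceedances concentrate where $a_0$ is smallest [Y1]. This concentration also limits consistency. At thresholds with $\sqrt Nu^{-\beta}\to0$, and for any $\delta>0$, with probability tending to one no exceedance has $a(X)>\min a+2\beta+\delta$.

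For the null of a constant index, Yang [Y2] gives a permutation test that needs no third-order rate. It has the same threshold condition and the same exponent $r_0$.

Without covariates, $r_0$ is the minimax exponent when only an $O(y^{-\beta})$ error bound is assumed [HW]. Classical bias reduction [FH, CGP] removes a term with a single second-order exponent. Zhou [Z] treats a single unknown exponent without estimating it, at the unchanged rate. In (1), averaging over $x$ mixes a continuum of exponents with coefficients of either sign, so these results do not apply.

### What is new

Define
$$r(a)=\frac1\pi\arccos\frac{\cos\{\pi\kappa/(a+2\kappa)\}}{\cos\{\pi\eta/(a+2\kappa)\}},\qquad \bar r(a)=\frac{\kappa}{a+2\kappa}.$$
Lemma 1 shows that $r_0<r<\bar r$ for all $a,\beta,\eta>0$.

1. **A faster test without alignment (Theorem 1).** Our test has asymptotically exact size uniformly over $\mathcal H(a_0)$. It is consistent against every continuous alternative. It detects departures of size $n^{-r(a_0(x))}$ at $x$, up to a logarithmic factor.
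2. **Optimality (Theorem 2).** No test valid over $\mathcal H(a_0)$ detects departures of smaller order than $n^{-r(a_0(x))}$.
3. **An improvement in the aligned case (Theorem 3).** If $\lambda$ takes boundedly many unknown values, the minimax rate is exactly $n^{-\bar r(a_0(x))}$. This covers every aligned model and puts no structure on $b$. The exponent is at least the aligned exponent of [PLS], and is strictly larger when $\eta>\beta$.

Some numerical values of the exponents:

| $(a,\beta,\eta)$ | [PLS], general | Theorems 1–2 | [PLS], aligned | Theorem 3 |
|---|---|---|---|---|
| $(2,2,2)$ | 0.333 | 0.375 | 0.400 | 0.400 |
| $(2,\frac12,\frac32)$ | 0.167 | 0.250 | 0.250 | 0.333 |
| $(2,\frac14,\frac74)$ | 0.100 | 0.193 | 0.167 | 0.333 |

Several ideas are borrowed. Summing residuals over covariate regions follows Stute [S]. Removing the parameter direction and then using multipliers follows [PLS]. Kernel weighting of tail observations goes back to [CDM]. Power laws with exponents from conformal geometry are familiar in analytic continuation [T, BG], and complex analysis has been used for minimax problems about mixtures [PW]. The new ingredient is the reduction of (1) to an extremal problem on a slit strip. Its explicit solution gives both the test and the least favourable laws.

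## 2. The test and the theorems

### Assumptions

**(A1)** $\mathcal X$ is compact and has more than $d$ points, and $\Theta$ is compact. The function $a_\theta(x)$ and its first two $\theta$-derivatives are jointly continuous for $x\in\mathcal X$ and $\theta$ near $\Theta$, and $a_\theta(x)\in(1/M,M)$. The point $\theta_0$ is interior to $\Theta$, and $a_\theta\ne a_0$ for $\theta\ne\theta_0$.

**(A2)** The components of $\dot a$ are linearly independent on $\mathcal X_0=\{x:r(a_0(x))>r_*/2\}$, where $r_*=\max_x r(a_0(x))$.

Compactness, continuity in $x$ and global identification are additional to the size theorem of [PLS].

Condition (A2) follows from either of their design conditions, Assumptions 2(ii) and 5. To see this, note that $\mathcal X_0$ is a neighbourhood of the minimizers of $a_0$. If $v^\top\dot a=0$ on $\mathcal X_0$, the fraction of exceedances with $v^\top\dot a\neq0$ tends to zero. This contradicts their eigenvalue bound and, by Cauchy–Schwarz, their normalized fourth-moment bound.

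Call a continuous function $g$ on $\mathcal X$ *transversal* if one of the following holds.

* **(G1)** $a_0$ is constant and $g$ is not in the span of the components of $\dot a$.
* **(G2)** $g(x_1)\neq0$ at some $x_1$ such that the components of $\dot a$ are linearly independent on $\{a_0<a_0(x_1)\}$.

Condition (G1) is the one in [PLS]. For an example of (G2), take a log-linear model with linearly independent polynomial regressors, with $\mathcal X$ the closure of an open set. Then (A2) holds, and if $a_0$ is nonconstant, every continuous $g\not\equiv0$ satisfies (G2).

### The test

Put $L=\log n$. Choose $\ell_n\le L^2$ with $\ell_n/L\to\infty$, and let $m=n\ell_n$. Define
$$\zeta_a(z)=\frac{\cos\{\pi(\kappa-z)/(a+2\kappa)\}}{\cos\{\pi\eta/(a+2\kappa)\}},\qquad H_a(z)=\cosh\Big(\frac{\log m}{\pi}\arccos\zeta_a(z)\Big),$$
$$\psi_a(y)=\frac1{2\pi i}\int_{\Re z=0}z\,e^{z^2}H_a(z)\,y^{a+z}\,dz\quad(y>0),\tag{3}$$
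and $\psi_a(y)=0$ for $y\le0$. By conjugation symmetry, $\psi_a$ is real. It takes the place of the thresholded residual.

Let $\mathcal Q$ be the class of boxes $\prod_j(s_j,t_j]$ with rational endpoints. For $f:\mathcal Q\to\mathbb R$ and a subspace $V$, write
$$\|f\|=\sup_Q|f(Q)|,\qquad \|f\|_V=\inf_{f'\in V}\|f-f'\|.$$

**Screening.** Let $u_n=e^{\sqrt L}$ and $\delta_n=u_n^{-\beta/2}$. Let $\widehat\Theta$ be the set of $\theta\in\Theta$ such that, for all $Q\in\mathcal Q$,
$$\Big|\sum_i1_Q(X_i)\big(1\{Y_i>2u_n\}-2^{-a_\theta(X_i)}1\{Y_i>u_n\}\big)\Big|\le\delta_n\sum_i1_Q(X_i)1\{Y_i>u_n\}+n^{2/3}.\tag{4}$$
If $\widehat\Theta$ is empty, set $\hat p=0$.

**Statistic.** Otherwise let
$$U_\theta(Q)=\frac1{\sqrt{nm}}\sum_i1_Q(X_i)\,\psi_{a_\theta(X_i)}(Y_i),\qquad T=\min_{\theta\in\widehat\Theta}\|U_\theta\|,$$
and let $\hat\theta$ be a measurable minimizer.

**Bootstrap.** Define $U^*_\theta$ by multiplying the summands of $U_\theta$ by independent standard normal variables $\xi_i$. Let $\widehat V$ be the span of the components of $\partial_\theta U_\theta|_{\hat\theta}$. Put
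$$T^*=\|U^*_{\hat\theta}\|_{\widehat V},\qquad \hat p=\Pr(T^*\ge T\mid\text{data}).$$

Reject when $\hat p\le\alpha$. The test uses the lower bounds $\beta$ and $\eta$, but not $M$.

### Results

Let
$$\rho_n(x)=\ell_n^{1/2}m^{-r(a_0(x))}=\ell_n^{1/2-r(a_0(x))}\,n^{-r(a_0(x))}.$$

**Theorem 1.** Assume (A1) and (A2), and let $\alpha\in(0,1)$.

(a) $\displaystyle\sup_{F\in\mathcal H(a_0)}|\Pr\nolimits_F(\hat p\le\alpha)-\alpha|\to0$.

(b) If $a$ is continuous and not of the form $a_\theta$, then $\inf_{F\in\mathcal H(a)}\Pr_F(\hat p=0)\to1$.

(c) For transversal $g$ there is $C$ such that, for every $A>0$,
$$\limsup_n\sup_{F\in\mathcal H(a_0+A\rho_ng)}\Pr\nolimits_F(\hat p>\alpha)\le\frac C{\alpha A}.$$

For a function $\Delta$, let $F_\Delta$ have the exact Pareto tail $\frac12y^{-a_0(x)-\Delta(x)}$ for $y\ge1$, with its remaining mass uniform on $(0,1)$.

**Theorem 2.** Assume (A1) and let $P$ be atomless. There is $C$ such that the following holds for all large $n$ and all $A\in(0,1/C]$. If $\Delta$ is measurable and $|\Delta(x)|\le An^{-r(a_0(x))}$, then every test $\Phi$ satisfies
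$$\mathbb E_{F_\Delta}\Phi\le\sup_{F\in\mathcal H(a_0)}\mathbb E_F\Phi+CA.$$

Let $\mathcal H_k\subset\mathcal H$ be the subclass in which $\lambda$ takes at most $k$ values on $\{b\ne0\}$. The values are unknown.

Every aligned model lies in $\mathcal H_d$. Otherwise choose $d+1$ points $x_j$ with $b(x_j)\neq0$ and distinct $\lambda(x_j)$. The vectors $\dot a(x_j)$ are linearly dependent. By (2), the functions $u\mapsto u^{-\lambda(x_j)}$ are then linearly dependent for large $u$, which is impossible.

**Theorem 3.** Fix $k\geq1$ and $\alpha\in(0,1)$. Assume (A1), and (A2) with $\bar r$ in place of $r$.

(a) There is a test of asymptotic level at most $\alpha$, uniformly over $\mathcal H_k(a_0)$, with the following property. For every transversal $g$, the limit superior of its maximal type II error over $\mathcal H_k(a_0+An^{-\bar r(a_0)}g)$ tends to $0$ as $A\to\infty$.

(b) Theorem 2 holds with $(\bar r,\mathcal H_k)$ in place of $(r,\mathcal H)$, whether or not $P$ has atoms.

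Part (b) is a conditional version of the bound of [HW], included to show that (a) is sharp.

**Scope.** Theorems 1 and 2 differ by the logarithmic factor $\ell_n^{1/2-r}$, which we do not remove. The laws used for Theorem 2 have rapidly varying $b$ and $\lambda$, as (1) permits. The theorem says nothing about classes with uniform smoothness bounds on these functions. Our size statements are unconditional, whereas those of [PLS] condition on the covariates of the exceedances. We make no finite-sample claims.

**Conventions.** Below, $C$ and $\epsilon$ are positive constants that may change from line to line. They do not depend on $n$, $x$, $A$ or the law in $\mathcal H$. Inequalities are asserted for large $n$.

## 3. The kernel

We use the principal branch of $\arccos$. Its real part extends continuously to $\mathbb C$, takes values in $[0,\pi]$, and satisfies
$$\cos(\Re\arccos\zeta)=\frac{|\zeta+1|-|\zeta-1|}2=\frac{2\Re\zeta}{|\zeta+1|+|\zeta-1|}.\tag{5}$$
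This follows from $|\cos(s+it)\pm1|=\cosh t\pm\cos s$. Put
$$h_a(z)=\tfrac1\pi\Re\arccos\zeta_a(z),\qquad K_a(w)=(w-a)e^{(w-a)^2}H_a(w-a),$$
$$\Sigma_a=\{-a-\beta/2\le\Re z\le\kappa+\beta/2\},\qquad \Omega_a=\{-a/2<\Re z<\kappa\}\setminus[\beta,\kappa].$$

**Lemma 1.** The following hold uniformly in $a\in[1/M,M]$.

(i) $\arccos\zeta_a$ is analytic on $\Omega_a$. The function $H_a$ is analytic near $\Sigma_a$, and $|H_a|\le m^{h_a}$ there.

(ii) $h_a=0$ on $[\beta,\kappa]$ and on $\Re z=\kappa$. Also $h_a=\frac12$ on $\Re z=-a/2$, and $h_a(0)=r(a)$.

(iii) $h_a\le\frac12-\epsilon$ on $\Re z=(\beta-a)/2$, and $h_a\le1-\epsilon$ on $\Re z=-a$.

(iv) $|h_a(z)-h_a(z')|\le C|z-z'|^{1/2}$.

(v) For fixed $j,l\ge0$ and $w-a\in\Sigma_a$,
$$|\partial_a^j\partial_w^lK_a(w)|\le CL^{2(j+l)}m^{h_a(w-a)}e^{-(\Im w)^2/2}.$$

(vi) $r$ is strictly decreasing, and $r_0<r<\bar r$.

Thus $2r(a)$ is the harmonic measure at $0$ of the left boundary line of $\Omega_a$. That line will control the variance, the slit the second-order term of (1), and the right line the remainder.

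*Proof.* Put $\omega=\pi(\kappa-\Re z)/(a+2\kappa)$, $\tau=\pi\Im z/(a+2\kappa)$ and $\Gamma=1/\cos\{\pi\eta/(a+2\kappa)\}>1$. Then
$$\zeta_a(z)=\Gamma(\cos\omega\cosh\tau+i\sin\omega\sinh\tau).\tag{6}$$

(i) and (ii). By (6), $\zeta_a\in[1,\infty)$ on the slit and on the right line, and $\zeta_a$ is purely imaginary on the left line. On $\Omega_a$ we have $\Re\zeta_a>0$ and $\zeta_a\notin[1,\infty)$. This proves (ii) and the first claim of (i).

The two boundary values of $\arccos$ on $[1,\infty)$ are negatives of each other. Since $\cosh$ is even, the function $\mathcal C(\zeta)=\cosh(\pi^{-1}\log m\,\arccos\zeta)$ is analytic off $(-\infty,-1]$.

On $\Sigma_a$, either $|\omega|\le\pi/2$, in which case $\Re\zeta_a\ge0$, or
$$\pi/2\le\omega\le\pi-\pi(\eta+\beta/2)/(a+2\kappa).$$
In the second case $\zeta_a$ is real only at $\tau=0$, where it exceeds $-1$, and $|\Im\zeta_a|\to\infty$ uniformly as $|\tau|\to\infty$. So $\zeta_a(\Sigma_a)$ has distance at least $\epsilon$ from $(-\infty,-1]$. The bound on $H_a$ follows from $|\cosh w|\le e^{|\Re w|}$.

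(iii) By (5) and (6), $h_a<\frac12$ on the first line and $h_a<1$ on the second. As $|\tau|\to\infty$, $h_a\to\omega/\pi$ uniformly in $a$, and these limits satisfy the same strict inequalities. Compactness gives the claim.

(iv) The last expression in (5) has local Lipschitz constant at most $C/(1+|\zeta|)$, and $|\zeta_a'|\le C(1+|\zeta_a|)$. So $\cos(\pi h_a)$ is Lipschitz. Finally, $\arccos$ is $\frac12$-Hölder on $[-1,1]$.

(v) By (5), $\Re\arccos$ is $\frac12$-Hölder. Cauchy's estimate on discs of radius $L^{-2}$ therefore gives $|\mathcal C^{(j)}(\zeta_a(z))|\le CL^{2j}m^{h_a(z)}$ on $\Sigma_a$. Apply the chain rule. The derivatives of $\zeta_a(w-a)$ are $O(e^{C|\Im w|})$, which the Gaussian factor absorbs.

(vi) With $s=\pi/(a+2\kappa)$ we have $\cos\pi r=\cos\kappa s/\cos\eta s$. Its logarithmic derivative in $s$ is $\eta\tan\eta s-\kappa\tan\kappa s<0$, so $r$ decreases in $a$. Also $\cos\pi r>\cos\kappa s$, so $r<\bar r$.

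On the strip $-a/2<\Re z<\beta$, the function $h_a(z)-(\beta-\Re z)/(a+2\beta)$ is bounded and harmonic. Its boundary values are nonnegative and not identically zero. Hence it is positive at $0$, which says $r>r_0$. ∎

**Lemma 2.** Let $Y$ have a survival function of the form (1), with exponent $t$ and scale $c$. Put $\mu(a)=\mathbb E\psi_a(Y)$. Uniformly over such laws and over $a\in[1/M,M]$ with $|a-t|\le L^{-2}$:

(a) $|\mu(t)|\le C\sqrt L$, $\quad\mu'(t)=-\frac12ct\,m^{r(t)}(1+o(1))$, $\quad|\mu''(a)|\le L^Cm^{r(t)}$.

(b) $\mathbb E\{\partial_a^j\psi_a(Y)\}^2\le L^Cm$ for $j\le3$.

(c) $\sup_y|\psi_t(y)|\le m^{1-\epsilon}$ and $\mathbb E\psi_t(Y)^2=m\{c\,\sigma^2(t)+o(1)\}$, where $\sigma^2$ is a fixed positive continuous function.

*Proof.* Let $\phi(s)=\partial_a^j\psi_a(e^s)$, and let $w_0$ be real with $w_0-a\in\Sigma_a$. Move the contour in (3). This shows that $e^{-w_0s}\phi$ and $e^{-w_0s}\phi'$ are Schwartz functions whose Fourier transforms are $\partial_a^jK_a(w)$ and $w\,\partial_a^jK_a(w)$ on the line $\Re w=w_0$.

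We use Fourier inversion, Plancherel's theorem and Carlson's inequality $\|f\|_1^2\le C\|\hat f\|_2\|\hat f'\|_2$. With Lemma 1(v), they bound the $L^1$, $L^2$ and $L^\infty$ norms of both functions by
$$L^C\sup_{\Re w=w_0}m^{h_a(w-a)}.\tag{7}$$

If $\lambda>\kappa$, absorb the second-order term into an $O(y^{-\kappa})$ remainder. So we may assume $\lambda\in[\beta,\kappa]$. Then, for **all** real $s$,
$$\bar F(e^s)=ce^{-ts}+cb\,e^{-(t+\lambda)s}+O(e^{-(t+\kappa)s}),$$
because for $s\le\log M$ every term is $O(e^{-(t+\kappa)s})$. In the same way, $\bar F(e^s)=ce^{-ts}+O(e^{-(t+\beta)s})$ and $\bar F(e^s)\le Ce^{-ts}$ for all $s$.

(a) Since $\mu^{(j)}(a)=\int\phi'(s)\bar F(e^s)\,ds$,
$$\mu^{(j)}(a)=ct\,\partial_a^jK_a(t)+cb(t+\lambda)\,\partial_a^jK_a(t+\lambda)+O\big(\|e^{-(t+\kappa)s}\phi'\|_1\big).\tag{8}$$
By Lemma 1(iv), a shift of at most $L^{-2}$ changes $m^{h_a}$ by a bounded factor. By Lemma 1(ii), the last two terms of (8) are therefore $O(L^C)$, and the first is $O(L^Cm^{r(t)})$. This bounds $\mu''$. The formula for $\mu'$ follows from
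$$\partial_aK_a(t)|_{a=t}=-H_t(0)=-\cosh(r(t)\log m).$$

For $j=0$ and $a=t$, the first term of (8) vanishes and the second is $O(1)$. On $\Re z=\kappa$,
$$H_t=\cos\{\pi^{-1}\log m\,\operatorname{arccosh}(\Gamma\cosh\tau)\},$$
so $|H_t|\le1$ and $|H_t'|\le CL$. Carlson's inequality bounds the third term by $C\sqrt L$.

(b) The second moment equals $\int2\phi\phi'\,\bar F(e^s)\,ds$, which is at most $C\|e^{-ts/2}\phi\|_2\|e^{-ts/2}\phi'\|_2$. Apply (7) with $w_0=t/2$, and Lemma 1(ii) and (iv).

(c) The supremum bound is (7) with $w_0=0$, together with Lemma 1(iii). For $j=0$ and $a=t$, apply (7) with $w_0=(t+\beta)/2$ and Lemma 1(iii) to get
$$\mathbb E\psi_t^2=ct\int\phi^2e^{-ts}ds+O(L^Cm^{1-2\epsilon}).$$
On $\Re z=-t/2$ we have $|H_t|^2=m/4+O(1)$. Plancherel's theorem gives the claim with
$$\sigma^2(t)=\frac t{8\pi}\int_{\Re z=-t/2}|ze^{z^2}|^2\,|dz|.\qquad∎$$

## 4. Proof of Theorem 1

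We need two standard facts. Let $\mathbb G_n$ denote the centred empirical process.

**Lemma 3.** Let $O\subset\mathcal X$ be relatively open, let $S$ be a compact metric space, and let $f:S\times\mathcal X\to\mathbb R$ be continuous. Suppose $f(s,\cdot)\not\equiv0$ on $O$ for each $s$. Then there are $\epsilon>0$ and finitely many boxes $Q_j$, with $P(Q_j)>0$ and $\overline{Q_j}\cap\mathcal X\subset O$, with the following property. For each $s$, one of $\pm f(s,\cdot)$ is at least $\epsilon$ throughout some $Q_j\cap\mathcal X$.

*Proof.* For each $s$, take a small box around a point of $O$ where $f(s,\cdot)\ne0$. It has positive probability because $\mathcal X$ is the support, and it works for all nearby $s$. Take a finite subcover of $S$. ∎

**Lemma 4.** Let $\theta$ range over a subset of $\mathbb R^d$ of diameter at most $\delta$. Suppose $|f_\theta|\le\mathcal E$ and $|f_\theta-f_{\theta'}|\le\mathcal E|\theta-\theta'|/\delta$. Then
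$$\mathbb E\sup_{\theta,Q}|\mathbb G_n(1_Qf_\theta)|\le C_{p,d}\|\mathcal E\|_2.$$

*Proof.* Use the marginal quantiles of $X$ under the finite measure $\mathcal E^2\,d\Pr$. They give $(C/\epsilon)^{4p}$ brackets $[l,l']$ that cover the indicators of boxes and satisfy $\|(l'-l)\mathcal E\|_2\le\epsilon\|\mathcal E\|_2$. If $\theta'$ is the nearest point to $\theta$ in an $\epsilon\delta$-net, then $|1_Qf_\theta-lf_{\theta'}|\le(l'-l+\epsilon)\mathcal E$.

So the bracketing number at scale $\epsilon\|\mathcal E\|_2$ is polynomial in $1/\epsilon$. The expected supremum is at most a constant times the bracketing integral up to $\|\mathcal E\|_2$ [V, Corollary 19.35]. ∎

To prove the uniform statements, it suffices to consider an arbitrary sequence $F_n\in\mathcal H$. Let $a_n$ and $c_n$ be its exponent and scale functions.

### Step 1: screening, and part (b)

By Lemma 4, both sums in (4) are within $O_P(\sqrt n)$ of their means, uniformly in $\theta$ and $Q$. The means are
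$$n\int_Q\bar F_n(u_n\mid x)\{2^{-a_n(x)}-2^{-a_\theta(x)}+O(\delta_n^2)\}\,dP\qquad\text{and}\qquad n\int_Q\bar F_n(u_n\mid x)\,dP.$$
For a fixed box with $P(Q)>0$, the second mean times $\delta_n$ is $n^{1-o(1)}$. So the following hold with probability tending to one.

* $\widehat\Theta$ contains every $\theta$ with $\sup_x|a_\theta-a_n|\le\delta_n/2$.
* For any given such box, $\widehat\Theta$ contains no $\theta$ for which one of $\pm(a_\theta-a_n)$ is at least $C\delta_n$ throughout $Q\cap\mathcal X$.

Lemma 3, applied to $a_\theta-a$ with $S=\Theta$, now proves part (b).

From here on, $a_n=a_0+A\rho_ng$, with $A=0$ for part (a). Apply Lemma 3 to $v^\top\dot a$ with $|v|=1$, and use Taylor's theorem. For $\theta$ near $\theta_0$, one of $\pm(a_\theta-a_0)$ is then at least $\epsilon|\theta-\theta_0|$ on one of finitely many boxes. Lemma 3 applied to the remaining compact part of $\Theta$ extends this to all $\theta$. Thus, with probability tending to one,
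$$\{|\theta-\theta_0|\le\epsilon\delta_n\}\subset\widehat\Theta\subset B_n:=\{|\theta-\theta_0|\le C\delta_n\}.\tag{9}$$
Note that $\delta_n=n^{-o(1)}$, and that $L^C\delta_n\to0$ for every $C$.

### Step 2: stochastic terms

Let $Z_\theta=U_\theta-\mathbb EU_\theta$, and define
$$\mathcal E_n(x,y)=m^{-1/2}\sum_{j\le2}\ \sup_{|a-a_0(x)|\le C\delta_n}|\partial_a^j\psi_a(y)|.$$
Bound each supremum by its value at $a_0(x)$ plus the integral of the absolute value of the next derivative. Lemma 2(b) then gives $\|\mathcal E_n\|_2\le L^C$.

Apply Lemma 4 on $B_n$ with the envelopes $C\delta_n\mathcal E_n$, $C\delta_n|\xi|\mathcal E_n$ and $C\mathcal E_n$. We obtain
$$\sup_{B_n}\big(\|Z_\theta-Z_{\theta_0}\|+\|U_\theta^*-U_{\theta_0}^*\|\big)=o_P(1),\qquad\sup_{B_n}\|\partial_\theta Z_\theta\|=O_P(L^C).\tag{10}$$
Since $|a_n-a_0|\le n^{-\epsilon}$, Lemma 2(b) and (c) give $\mathbb E\psi_{a_0(X)}(Y)^2\le Cm$. Hence
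$$\mathbb E\|Z_{\theta_0}\|+\mathbb E\|U^*_{\theta_0}\|\le C.\tag{11}$$

### Step 3: the mean

Let $\mu_x$ be the function $\mu$ of Lemma 2 for the law $F_n(\cdot\mid x)$. Put $w_n(x)=-\ell_n^{-1/2}\mu_x'(a_0(x))$. Lemma 2(a) gives, uniformly in $x$,
$$w_n\rho_n=\tfrac12c_na_0+o(1),\qquad\text{so}\qquad\epsilon\le w_n\rho_n\le C\quad\text{and}\quad w_n\le Cn^{r_*}.$$
Define
$$D_n(Q)=\int_Qw_n\dot a\,dP,\qquad\nu_n(Q)=\int_Qw_n\rho_ng\,dP,\qquad V_n=\{v^\top D_n:v\in\mathbb R^d\}.$$

We have $\mathbb EU_\theta(Q)=\ell_n^{-1/2}\int_Q\mu_x(a_\theta(x))\,dP$. The approximation bias satisfies $\ell_n^{-1/2}|\mu_x(a_n(x))|\le C(L/\ell_n)^{1/2}\to0$. By Taylor's theorem and Lemma 2(a), for $\theta=\theta_0+v\in B_n$,
$$\begin{aligned}\mathbb EU_{\theta_0}&=A\nu_n+o(1),\\ \mathbb EU_\theta(Q)-\mathbb EU_{\theta_0}(Q)&=-\int_Qw_n\{v^\top\dot a+O(L^C|v|^2)\}\,dP,\\ \partial_\theta\mathbb EU_\theta(Q)&=-\int_Qw_n\{\dot a+O(L^C|v|)\}\,dP.\end{aligned}\tag{12}$$

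By (A2), Lemma 3 applies to $v^\top\dot a$, $|v|=1$, with $O=\mathcal X_0$. There is $r_1\in(r_*/2,r_*)$ such that $w_n/n^{r_1}\to\infty$ uniformly on the resulting boxes. On $B_n$ we have $L^C|v|^2=o(|v|)$. Evaluating at the box that belongs to $v/|v|$ gives
$$\|v^\top D_n\|\ge n^{r_1}|v|\quad(v\in\mathbb R^d),\qquad\|\mathbb EU_\theta-\mathbb EU_{\theta_0}\|\ge n^{r_1}|\theta-\theta_0|\quad(\theta\in B_n).\tag{13}$$

### Step 4: linearization

By (9), $\|U_{\hat\theta}\|\le\|U_{\theta_0}\|$ with probability tending to one, and the right side is $O_P(1)$. So (10) and (13) give $|\hat\theta-\theta_0|=O_P(n^{-r_1})$. By (13), any minimizer $v$ of $\|U_{\theta_0}-v^\top D_n\|$ is also $O_P(n^{-r_1})$.

By (9), $\widehat\Theta$ contains all $\theta_0+v$ with $|v|\le Ln^{-r_1}$, with probability tending to one. On this ball, (10) and (12) give
$$U_{\theta_0+v}=U_{\theta_0}-v^\top D_n+o_P(1)+O(L^Cn^{r_*-2r_1}).$$
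Since $2r_1>r_*$,
$$T=\|Z_{\theta_0}+A\nu_n\|_{V_n}+o_P(1).\tag{14}$$

Let $\widehat D=-\partial_\theta U_\theta|_{\hat\theta}$. By (10) and (12),
$$\|\widehat D-D_n\|=O_P(L^Cn^{r_*-r_1})=o_P(n^{r_1}).$$
By (13), $\|v^\top(\widehat D-D_n)\|\le o_P(1)\|v^\top D_n\|$ uniformly in $v$. A best approximation to $f$ from a subspace has norm at most $2\|f\|$. Hence $\big|\|f\|_{\widehat V}-\|f\|_{V_n}\big|\le o_P(1)\|f\|$ uniformly in $f$. With (10) and (11),
$$T^*=\|U^*_{\theta_0}\|_{V_n}+o_P(1).\tag{15}$$

### Step 5: part (a)

Let $A=0$. It suffices to show that every subsequence has a further subsequence along which $\hat p$ is asymptotically uniform. So assume that $c_n\to c$ weakly in $L^2(P)$. Then $c\ge1/M$.

Take $B$ independent sets of multipliers. We claim that
$$(Z_{\theta_0},U^{*1}_{\theta_0},\dots,U^{*B}_{\theta_0})\Rightarrow(G_0,\dots,G_B)\quad\text{in }\ell^\infty(\mathcal Q)^{B+1}.\tag{16}$$
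Here the $G_j$ are independent copies of a tight centred Gaussian process $G$ with covariance $\int_{Q\cap Q'}c\,\sigma^2(a_0)\,dP$.

Write $Y$ as a conditional quantile transform of a uniform variable, so that the underlying law does not depend on $n$. We check the four hypotheses of the central limit theorem for changing classes [V, Theorem 19.28].

* The covariances converge, by Lemma 2(c). The means of the summands tend to zero, by Lemma 2(a).
* The mean square distance between the functions indexed by $Q$ and $Q'$ is at most $CP(Q\triangle Q')$, and this semimetric is totally bounded.
* The Lindeberg condition holds, since $m^{-1/2}\psi_{a_0}$ has bounded second moment and supremum at most $m^{1/2-\epsilon}=o(\sqrt n)$.
* The bracketing integrals over $(0,\delta)$ tend to zero with $\delta$, uniformly in $n$, by the proof of Lemma 4.

This proves (16).

The spaces $V_n$ need not converge, so we need a uniform anti-concentration bound. For $\dim V\le d$, let $\Psi_V(t)=\Pr(\|G\|_V\le t)$. We claim that
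$$\lim_{\delta\downarrow0}\ \sup_{V,t}\{\Psi_V(t+\delta)-\Psi_V(t)\}=0.\tag{17}$$

Choose disjoint boxes $Q_0,\dots,Q_d$ of positive probability. Choose a unit vector $(e_j)$ orthogonal to $(f(Q_j))_j$ for all $f\in V$. Then $|\sum_je_jG(Q_j)|\le\sqrt{d+1}\,\|G\|_V$. This sum is normal with variance at least $\epsilon$, so $\Psi_V(t)\le Ct$.

Gaussian measures are log-concave [B], so $\log\Psi_V$ is concave on $(0,\infty)$. Also $\Psi_V(t_0)\ge\Pr(\|G\|\le t_0)>0$ for each $t_0>0$. For $t\ge2t_0$, it follows that
$$\Psi_V(t+\delta)-\Psi_V(t)\le\log\frac{\Psi_V(t+\delta)}{\Psi_V(t)}\le\frac\delta{t_0}\,\big|\log\Pr(\|G\|\le t_0)\big|.$$
For $t<2t_0$ the increment is at most $C(2t_0+\delta)$. Letting $\delta\to0$ and then $t_0\to0$ proves (17).

The maps $\|\cdot\|_{V_n}$ are 1-Lipschitz. By (14)–(16), the bounded Lipschitz distance between the laws of $(T,T^{*1},\dots,T^{*B})$ and $(\|G_j\|_{V_n})_{j\le B}$ tends to zero. The second vector has i.i.d. coordinates, and by (17) near-ties between them have uniformly small probability. Therefore
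$$\mathbb E\hat p^{\,B}=\Pr(T^{*j}\ge T\text{ for all }1\le j\le B)+o(1)\to\frac1{B+1}.$$
These are the moments of the uniform law on $[0,1]$, which proves (a).

### Step 6: part (c)

We first show that
$$\|\nu_n\|_{V_n}\ge\epsilon.\tag{18}$$

Under (G1), $\rho_n$ is constant in $x$, and
$$(\nu_n-\rho_nv^\top D_n)(Q)=\int_Qw_n\rho_n(g-v^\top\dot a)\,dP.$$
Lemma 3, applied to the unit linear combinations of $(g,\dot a)$, gives (18).

Under (G2), apply Lemma 3 to $v^\top\dot a$ with $O=\{a_0<a_0(x_1)\}$. On the resulting boxes, $a_0\le t_1$ for some $t_1<a_0(x_1)$. Choose a box $Q'$ around $x_1$ on which $a_0\ge t_2>t_1$ and one of $\pm g$ is at least $\epsilon$.

Suppose $\|\nu_n-v^\top D_n\|\le1$. Then $\|v^\top D_n\|\le C$, so $|v|\le C\ell_n^{1/2}m^{-r(t_1)}$. Hence $|v^\top D_n(Q')|\le Cm^{r(t_2)-r(t_1)}\to0$. Since $|\nu_n(Q')|\ge\epsilon$, (18) follows.

By (14), (15), (18), (11) and Markov's inequality,
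$$\mathbb E\hat p\le\Pr\big(\|Z_{\theta_0}\|+\|U^*_{\theta_0}\|\ge\epsilon A/2\big)+o(1)\le C/A+o(1).$$
A second use of Markov's inequality gives (c). ∎

## 5. Proof of Theorem 2

We write the alternative, up to a negligible error, as a mixture of null laws. Fix $x$, and abbreviate $a=a_0(x)$ and $\Delta=\Delta(x)$.

### A contour identity

On $\Omega_a$ define
$$J(z)=e^{z^2}n^{-\pi^{-1}\arccos\zeta_a(z)},\qquad f(z)=\frac{\Delta\,J(z)}{J(0)\,z(z-\Delta)},\qquad\chi=\frac{J(\Delta)}{J(0)}.$$
By Lemma 1, $J$ is analytic on $\Omega_a$, $|J|=|e^{z^2}|n^{-h_a}$, and $J(0)=n^{-r(a)}$. It has continuous one-sided boundary values and satisfies $J(\bar z)=\overline{J(z)}$. Also $\log\chi=O(L|\Delta|)\to0$.

Since $|\Delta|/J(0)\le A$,
$$|f(z)|\le CA\,n^{-h_a(z)}e^{-(\Im z)^2}\qquad\text{on }\partial\Omega_a.\tag{19}$$

For $\Delta\neq0$, the residues of $f(z)y^{-z}$ at $0$ and $\Delta$ are $-1$ and $\chi y^{-\Delta}$. Integrate over $\partial\Omega_a$. The Gaussian factor removes the contribution from infinity, and we obtain
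$$\chi y^{-\Delta}+W(y)=1+\int_\beta^\kappa q(\lambda)y^{-\lambda}\,d\lambda+R(y),\tag{20}$$
where
$$q(\lambda)=\frac{f(\lambda+i0)-f(\lambda-i0)}{2\pi i},$$
$$R(y)=\frac1{2\pi i}\int_{\Re z=\kappa}f(z)y^{-z}dz,\qquad W(y)=\frac1{2\pi i}\int_{\Re z=-a/2}f(z)y^{-z}dz.$$
Both lines are oriented upwards, and all three functions are real. For $\Delta=0$, (20) holds with $f=0$.

By (19) and Lemma 1(ii),
$$|q|\le CA,\qquad|R(y)|+|yR'(y)|\le CAy^{-\kappa}.\tag{21}$$
On the left line $n^{-h_a}=n^{-1/2}$, so Plancherel's theorem and (19) give
$$W(1)^2+\int_0^\infty\{W(y)^2+y^2W'(y)^2\}\,y^{-a-1}dy\le CA^2/n.\tag{22}$$

### The null laws

For a label $\lambda\in[\beta,\kappa]$, and for one extra label $*$, define for $y\ge1$
$$\bar F^{\lambda}(y)=\frac{y^{-a}}{2\chi}\{1+2\eta\,q(\lambda)y^{-\lambda}\},\qquad\bar F^{*}(y)=\frac{y^{-a}}{2\chi}\{1+2R(y)\}.$$
Let $A$ be small. By (21), each of these has density at least $\epsilon y^{-a-1}$ on $(1,\infty)$, with total mass in $[\frac14,\frac34]$. Put the remaining mass uniformly on $(0,1)$.

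Each law satisfies (1) with exponent $a$. The law $F^\lambda$ has zero remainder. The law $F^*$ has $b=0$, second-order exponent $\beta$, and remainder at most $My^{-\beta-\eta}$.

Draw the label $*$ with probability $\frac12$, and otherwise draw $\lambda$ uniformly on $[\beta,\kappa]$. By (20), the mixture satisfies
$$\bar F^{\rm mix}(y)=\tfrac12y^{-a-\Delta}+\frac{y^{-a}W(y)}{2\chi},\qquad y\ge1.$$
Its density differs from that of $F_\Delta$ by $y^{-a-1}(aW-yW')/(2\chi)$ on $(1,\infty)$, and by $-W(1)/(2\chi)$ on $(0,1)$. By (22), the chi-square divergence of $F_\Delta$ from $F^{\rm mix}$ is at most $CA^2/n$, uniformly in $x$. So the total variation distance between the two laws of the whole sample is at most
$$\{(1+CA^2/n)^n-1\}^{1/2}\le CA.\tag{23}$$

### Realizing the mixture

We use a standard random-partition argument. Since $P$ is atomless, $\mathcal X$ can be split into $K$ measurable cells of probability $1/K$. Draw an independent label for each cell. At each $x$, use the law above that has the label of its cell and is built from $(a_0(x),\Delta(x))$. Every realization belongs to $\mathcal H(a_0)$.

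With probability at least $1-n^2/K$, the $X_i$ lie in distinct cells. On that event, after averaging over the labels, the $Y_i$ are conditionally independent with laws $F^{\rm mix}(\cdot\mid X_i)$. With (23), this gives
$$\mathbb E_{F_\Delta}\Phi\le\sup_{F\in\mathcal H(a_0)}\mathbb E_F\Phi+CA+n^2/K.$$
Let $K\to\infty$. ∎

## 6. Proof of Theorem 3

### Part (a)

Take $m=n$, $\ell_n=1$ and $\rho_n=n^{-\bar r(a_0)}$. For a real polynomial $\Pi$, define $\psi_a^\Pi$ and $U_\theta^\Pi$ as before, but with
$$H_a(z)=\Pi(z)\,n^{(\kappa-z)/(a+2\kappa)}.$$
Let $\mathcal P$ be the compact set of polynomials $\prod_{j\le k}(1-z/\lambda_j)$ with all $\lambda_j\in[\beta,\kappa]$. The statistic is
$$\bar T=\min_{\theta\in\widehat\Theta}\ \min_{\Pi\in\mathcal P}\ \max_{\Pi'\in\mathcal P}\|U_\theta^{\Pi\Pi'}\|,$$
with $\bar T=\infty$ if $\widehat\Theta$ is empty.

**Stochastic terms.** Put $h_a(z)=(\kappa-\Re z)/(a+2\kappa)$. It equals $0$ on $\Re z=\kappa$, equals $\frac12$ on $\Re z=-a/2$, and equals $\bar r(a)$ at $0$. The bound of Lemma 1(v) holds by direct differentiation, uniformly over bounded sets of polynomials of degree at most $2k$.

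Hence (7), (8) and Lemma 2(b) remain valid. For $j=0$ and $a=t$, the proof of Lemma 2(b) uses only Plancherel's theorem and gives $\mathbb E(\psi_t^\Pi)^2\le Cn$, with no logarithm.

The process $U^\Pi_\theta$ is linear in $\Pi$. Applying Step 2 to the monomials $1,z,\dots,z^{2k}$ therefore gives (10) and (11) for $Z^{\Pi\Pi'}_\theta$, with a supremum over $\Pi,\Pi'\in\mathcal P$ inside.

**The mean.** For a law in $\mathcal H_k$, choose $\Pi_*\in\mathcal P$ that vanishes at every value in $[\beta,\kappa]$ taken by $\lambda$ on $\{b\ne0\}$. Consider the kernel with polynomial $\Pi\Pi_*$, where $\Pi\in\mathcal P$ is arbitrary.

The middle term of (8) is $O(L^Cn^{\eta/(t+2\kappa)})$, which is $o(n^{\bar r(t)})$. For $j=0$ and $a=t$ it vanishes. In that case the last term of (8) is $O(1)$, because on $\Re z=\kappa$ the factor $n^{(\kappa-z)/(t+2\kappa)}$ only translates the inverse Fourier transform. Thus, uniformly in $\Pi$,
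$$|\mu(t)|\le C,\qquad\mu'(t)=-ct\,n^{\bar r(t)}(1+o(1)),\qquad|\mu''(a)|\le L^Cn^{\bar r(t)}.$$
The proofs of (12), (13) and (18) use only these bounds and the strict monotonicity of the exponent. They therefore hold uniformly in $\Pi$, except that the first line of (12) becomes $\|\mathbb EU_{\theta_0}-A\nu_n\|\le C$.

**Size.** Under the null, with probability tending to one,
$$\bar T\le\max_{\Pi'}\|U_{\theta_0}^{\Pi_*\Pi'}\|.$$
The right side has expectation at most a constant $C_0=C_0(\beta,\eta,M,k,p)$. So the test that rejects when $\bar T>C_0/\alpha$ has asymptotic level at most $\alpha$.

**Power.** Under the alternative, take $\Pi'=\Pi_*$. By (13), a minimizer of $\|\mathbb EU_\theta^{\Pi\Pi_*}\|$ over $B_n$ lies within $C(1+A)n^{-r_1}$ of $\theta_0$. By (12) and (18), the minimum is therefore at least $\epsilon A-C$, uniformly in $\Pi$. With (9) and (10),
$$\bar T\ge\epsilon A-C-\max_\Pi\|Z_{\theta_0}^{\Pi\Pi_*}\|-o_P(1).$$
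The maximum has expectation at most $C$. By Markov's inequality, the limiting type II error is $O(1/A)$.

### Part (b)

Repeat Section 5 with $J(z)=e^{z^2}n^{-(\kappa-z)/(a+2\kappa)}$. Now $J(0)=n^{-\bar r(a)}$, and $J$ is entire, so $q=0$. The bounds (21) and (22) are unchanged. The law $F^{\rm mix}$ has tail $y^{-a}\{1+R(y)\}/(2\chi)$, so it belongs to $\mathcal H_k(a_0)$ itself. No partition is needed, and (23) proves the claim. ∎
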